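# Convergence to the entropy solution without monotonicity: lattice Boltzmann schemes in the whole range of relaxation parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing convergence theorems for lattice Boltzmann approximations of scalar conservation laws with shocks rely on monotonicity, which excludes most relaxation parameters. We replace it by linear stability at one constant state. In any dimension, and without convexity of the flux, a linearly dissipative scheme with a sufficiently weak nonlinearity is uniformly bounded and converges to the entropy solution, at the optimal rate $h^{1/2}$ for BV data. In particular, BGK, TRT and orthogonal MRT schemes with positive weights and arbitrary relaxation parameters in $(0,2)$ converge for arbitrary bounded data under a CFL condition. The method also covers the TRT kinetic system of Aregba-Driollet and Bellotti for every fixed ratio of relaxation times, and general conservative difference schemes. Counterexamples show that the restriction on the nonlinearity cannot be dropped.

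## 1. Introduction

### 1.1 Setting

Let $v$ be the entropy solution [17] of
$$\partial_t v+\operatorname{div}\varphi(v)=0,\qquad v(0)=v_0,\qquad x\in\mathbb R^d .$$
For $g\in\mathbb R^q$ put $\Sigma g=\sum_i g_i$ and $|g|=\sum_i|g_i|$, and let $Z=\ker\Sigma$. A model consists of velocities $c_1,\dots,c_q\in\mathbb R^d$, a linear map $\Omega:Z\to Z$, and a $C^2$ equilibrium $M$ with
$$\Sigma M(s)=s,\qquad \sum_i c_iM_i(s)=\varphi(s).$$
With $u=\Sigma f$ and bounded Borel data $f(0)=f^0$, we study the lattice Boltzmann scheme
$$f_i(t+h,x+hc_i)-f_i(t,x)=[\Omega(M(u)-f)]_i(t,x),\qquad t\in h\mathbb N,\tag{LB}$$
and the kinetic system
$$h(\partial_t+c_i\partial_x)f_i=[\Omega(M(u)-f)]_i .\tag{KIN}$$

In (LB), the differences $c_i-c_j$ generate a lattice $\Lambda$ of rank $d$. We let $x$ range over $\mathbb R^d$, so piecewise constant data give the usual scheme. In (KIN), $d=1$, the velocities are distinct, and the equations are integrated along characteristics.

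The BGK model has $\Omega=\omega\,\mathrm{Id}$. The two-relaxation-times (TRT) model multiplies the even and odd parts under $c_i\mapsto-c_i$ by $\omega_s$ and $\omega_a$. A general $\Omega$ gives a multiple-relaxation-times (MRT) model.

### 1.2 Previous results

For smooth solutions, linear stability of a consistent difference scheme implies convergence (Strang [22]). With shocks this fails: stable schemes can select non-entropy solutions [13, 14]. Monotone schemes converge [11], at the rate $h^{1/2}$ (Kuznetsov [18]). Proofs for non-monotone schemes, such as [9], use bounds and entropy inequalities that are assumed or built into the scheme.

For discrete kinetic BGK models with monotone equilibria, convergence is due to Natalini [19] and Aregba-Driollet and Natalini [4]. For (LB) with shocks, convergence is known in the following cases, all under monotonicity conditions:

- the two-velocity scheme (Caetano, Dubois and Graille [7]; Bellotti [5]);
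- BGK schemes (Aregba-Driollet [1]);
- TRT schemes (Aregba-Driollet and Bellotti [2]).

The recent MRT bounds of Chen and Chai [8] also use monotonicity or limiters. See [6, §1] for a recent overview.

Monotonicity cannot be restored by reducing the time step. For BGK it requires $1-\omega+\omega M_i'\ge0$. With the standard D2Q9 equilibria this forces $\omega\le 36/35$ at every Courant number.

Our starting point is [3]. It treats the TRT system (KIN) with velocities $0,\pm\lambda$, relaxation times $\varepsilon_s,\varepsilon_a$, and
$$M_\circ(u)=(1-2\mathscr L)u,\qquad M_\pm(u)=\mathscr Lu\pm\frac{\varphi(u)}{2\lambda}.$$
It proves convergence, without a rate, when
$$\max\frac{|\varphi'|}{\lambda}\le\min\Big(2\mathscr L\frac{\varepsilon_a}{\varepsilon_s},\;1-(1-2\mathscr L)\frac{\varepsilon_a}{\varepsilon_s}\Big),$$
and leaves the other cases open. This condition fails for every $\lambda$ when $\varepsilon_a/\varepsilon_s\ge1/(1-2\mathscr L)$. For $0<\mathscr L<1/2$ it is always stronger than the Chapman–Enskog condition $|\varphi'|<\lambda\sqrt{2\mathscr L}$.

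### 1.3 New results

For $p\in\mathbb R^q$ with $\Sigma p=1$, put $L_pg=\Omega(p\,\Sigma g-g)$. This is the linearized relaxation term at a state where $M'=p$. Write spr for the spectral radius and $\Lambda^*=\{\xi:\xi\cdot\Lambda\subset2\pi\mathbb Z\}$.

**Definition.** The vector $p$ is *stable for* (LB) if $\operatorname{spr}(\mathrm{Id}_Z-\Omega)<1$ and, for some $c>0$,
$$\operatorname{spr}\big(\operatorname{diag}(\mathrm e^{\mathrm i\xi\cdot c_j})(\mathrm{Id}+L_p)\big)\le1-c\operatorname{dist}(\xi,\Lambda^*)^2 .$$
It is *stable for* (KIN) if:

- the eigenvalues of $\Omega$ have positive real part, and the diagonal entries of $L_p$ are negative;
- the eigenvalues of $\mathrm i\xi\operatorname{diag}(c_j)+L_p$ have negative real part for $\xi\ne0$, and real part at most $-c\xi^2$ near $0$.

These are von Neumann conditions with positive numerical viscosity.

Errors are measured in $\|g\|_*=\int|g|\chi\,dx$, where $\chi(x)=\mathrm e^{-\langle x\rangle}$ and $\langle x\rangle=\sqrt{1+|x|^2}$.

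**Theorem 1.** *Let $\bar p$ be stable. There are $K\ge1$ and $\epsilon_0>0$, depending only on $(c_i)$, $\Omega$ and $\bar p$, with the following property. Let $\bar u\in\mathbb R$, $\delta>0$ and $I=[\bar u-K\delta,\bar u+K\delta]$. Assume*
$$|M'(\bar u)-\bar p|+\delta\max_I|M''|\le\epsilon_0,\qquad \sup|f^0-M(\bar u)|\le\delta .\tag{H}$$

*(a) For every $h>0$, the solution is global and satisfies $u\in I$ and $|f-M(\bar u)|\le C\delta$ at all times.*

*(b) If $v_0$ has bounded variation and values in $I$, then for $h\le1$ and $t\le T$,*
$$\|f(t)-M(v(t))\|_*\le C_T\Big(\|f^0-M(v_0)\|_*+\sqrt h\,\big(\delta+\mathrm{TV}(v_0)\big)\Big).$$
*For* (KIN)*, the term $C_Th\,\mathrm{TV}(f^0)$ is added on the right.*

*(c) For* (LB)*, let $v_0$ be measurable with values in $I$, and let $f^0\to M(v_0)$ in $L^1_{\rm loc}$ as $h\to0$. Then $\sup_{t\le T}\|f(t)-M(v(t))\|_*\to0$.*

The exponent $1/2$ is optimal, since it is already sharp for the Lax–Friedrichs scheme [23]. Hypothesis (H) holds for small oscillations about any stable state. It also holds for large data when the time step is small enough.

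**Corollary 2 (large data, all relaxation parameters).** *Let $c_i=\lambda\hat c_i$ with $\hat c_i\in\mathbb Z^d$ and $\lambda=\Delta x/\Delta t$. Let*
$$M_i(u)=\bar p_iu+\lambda^{-1}n_i\cdot\varphi(u),$$
*where $\bar p_i>0$, $\sum\bar p_i=1$, $\sum\bar p_i\hat c_i=\sum n_i=0$ and $\sum\hat c_i\otimes n_i=\mathrm{Id}$. Suppose that $\mathrm{Id}-\Omega$ is a strict contraction of $Z$ for the norm $(\sum z_i^2/\bar p_i)^{1/2}$. This includes:*

- *BGK with any $\omega\in(0,2)$;*
- *TRT with symmetric weights and any $(\omega_s,\omega_a)\in(0,2)^2$;*
- *MRT with $\Omega$ self-adjoint for this norm and all rates in $(0,2)$.*

*Initialize at the equilibrium of the cell averages of $v_0$. For every $\varphi\in C^2$ and $v_0\in L^\infty(\mathbb R^d)$ there is $\lambda_0$ such that, for each fixed $\lambda\ge\lambda_0$, the scheme is uniformly bounded and converges to $v$. The threshold $\lambda_0$ depends on $v_0$ only through $\|v_0\|_\infty$. For BV data the error is $O(\sqrt{\Delta x})$.*

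**Corollary 3 (the system of [3]).** *Let $0<\mathscr L<1/2$ and $\varphi\in C^2$, and fix any ratio $\varepsilon_s/\varepsilon_a\in(0,\infty)$. Take $f^0=M(v_0)$ with $v_0$ of bounded variation. The solutions are global, uniformly bounded, and converge to $M(v)$ with error $O(\sqrt{\varepsilon_a})$ in each of these cases:*

*(i) $\lambda$ is large enough;*

*(ii) $|\varphi'(\bar u)|<\lambda\sqrt{2\mathscr L}$ and $\|v_0-\bar u\|_\infty$ is small enough.*

The method also applies to ordinary conservative schemes. Absorb the mesh ratio into the flux and consider
$$u^{n+1}(x)=u^n(x)-\sum_{l=1}^d\big[F_l^n(x)-F_l^n(x-h\mathbf e_l)\big],\qquad F^n(x)=F\big((u^n(x+hy))_{y\in Y}\big).\tag{FD}$$
Here $Y\subset\mathbb Z^d$ is finite and contains $0$, $F$ is $C^2$, and $F(s,\dots,s)=\varphi(s)$.

**Theorem 4.** *Suppose the amplification factor of* (FD) *at $\bar u$ has modulus at most $1-c|\xi|^2$ on $[-\pi,\pi]^d$. There are $K,\delta_0>0$ such that $\sup|u^0-\bar u|\le\delta\le\delta_0$ implies $|u^n-\bar u|\le K\delta$ for all $n$. If also $u^0\to v_0$ in $L^1_{\rm loc}$, then $\sup_{nh\le T}\|u^n-v(nh)\|_*\to0$.*

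This is a counterpart of Strang's theorem for first-order schemes that remains valid after shocks form. Some smallness is necessary, even when every state is stable.

**Proposition 5.** *In each case below there are a smooth flux for which every $M'(s)$ is stable, a step function $v_0$, and data $f^0$ for which $u$ converges to a non-entropy solution. The data are bounded in $L^\infty$ and in total variation, and $\|f^0-M(v_0)\|_{L^1}=O(h)$.*

*(i) The TRT system of [3], for any $\mathscr L\in(0,1/2)$ and any ratio, including $\varepsilon_s=\varepsilon_a$. The flux satisfies $\sup|\varphi'|<\lambda\sqrt{2\mathscr L}$.*

*(ii) The two-velocity scheme with $1<\omega<2$. The flux satisfies $\sup|\varphi'|\le\nu\lambda$ for any prescribed $\nu\in(\frac{2-\omega}{\omega},1)$.*

Thus the Chapman–Enskog condition alone does not suffice for large data. For general fluxes and such initial layers, the admissible Courant number must tend to zero as $\omega\to2$.

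Our thresholds $\epsilon_0,\lambda_0,\delta_0$ are not explicit. Where the monotone theory applies, it gives explicit conditions and allows $C^1$ fluxes.

### 1.4 Method

High powers of a stable kernel are positive up to exponentially small tails. We deduce that a slowly varying positive solution stays positive forever, even under small superlinear perturbations (Lemma 7). This replaces the maximum principle.

For each constant $k$, we then write $f-M(k)$ as the difference of two such solutions which slowly annihilate each other. Their sum acts as Kruzhkov's entropy $|u-k|$, and the annihilation absorbs the error terms. No variation bound on the approximate solution is needed.

Lemma 6 uses Cramér's classical exponential tilting; see [24, 12, 10] for related estimates on signed convolution powers. Lemma 7 is in the spirit of the preserved moduli of continuity of Kiselev, Nazarov and Volberg [16]. The annihilation resembles the coupling of particle systems in [20].

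## 2. Positivity for signed kernels

We treat two cases together.

- *Lattice case:* $\Lambda$ is a lattice of rank $d$, and $\mathcal N\ni0$ is a finite symmetric generating set.
- *Line case:* $\Lambda=\mathbb R$, $\Lambda^*=\{0\}$, and $\mathcal N$ is a compact symmetric interval.

Write $l\mathcal N$ for the $l$-fold sum of $\mathcal N$.

A *kernel* is a $q\times q$ matrix $A$ of real measures supported in $\mathcal N$ with $\Sigma\hat A(0)=\Sigma$, where $\hat A(\zeta)=\int\mathrm e^{\zeta\cdot y}A(dy)$. It acts by convolution, and $\|A\|$ is the largest total variation of a row. We call it *diffusive* if:

- **(A1)** $\operatorname{spr}(\hat A(0)|_Z)<1$.
- **(A2)** $\operatorname{spr}\hat A(\mathrm i\xi)<1$ for $\xi\notin\Lambda^*$, and $\operatorname{spr}\hat A(\mathrm i\xi)\le1-c|\xi|^2$ near $0$.
- **(A3)** In the line case, some power splits as $A^m=A_s+A_r$, with $\|A_s\|<1/4$ and $A_r$ a smooth function supported in $m\mathcal N$.

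Fix a diffusive kernel $\bar A$. Everything in this section holds uniformly for kernels $A$ with $\|A-\bar A\|$ small enough.

By (A1) there is a unique $p$ with $\hat A(0)p=p$ and $\Sigma p=1$. Write $g=pw+z$ with $w=\Sigma g$ and $z\in Z$. The *adapted coordinates* of $g$ are the numbers $w+z_j$. In these coordinates the rows of $A$ have mass $1$, and the eigenprojection of $\hat A(0)$ for the eigenvalue $1$ has all entries equal to $1/q$.

**Lemma 6.** *Use adapted coordinates. There are $C_0,\gamma>0$ such that, for all $N\ge1$ and every row $i$, there is a probability measure $\pi$ on $N\mathcal N\times\{1,\dots,q\}$ with*
$$\|A^N_{i\,\cdot}-\pi\|\le C_0\mathrm e^{-\gamma N},\tag{1}$$
$$\int\phi(y-e,j)\,d\pi\le C_0\int\phi(y,j)\,d\pi+C_0\mathrm e^{-\gamma N}\sup\phi\tag{2}$$
*for all $e\in\mathcal N$ and all Borel $\phi\ge0$ on $(N+1)\mathcal N\times\{1,\dots,q\}$. In particular $\sup_N\|A^N\|<\infty$.*

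*Proof.* In the lattice case we may take $\Lambda=\mathbb Z^d$ and frequencies $\xi\in[-\pi,\pi]^d$. Write $\zeta=\sigma+\mathrm i\xi$.

Near $0$, $\hat A(\zeta)$ has a simple eigenvalue $\mathrm e^{\Phi(\zeta)}$, with $\Phi(0)=0$ and eigenprojection $\Pi(\zeta)$. Both are analytic, and real for real $\zeta$. By (A2), $\nabla^2\Phi(0)$ is positive definite. There are therefore $r_0,\sigma_0>0$ and $\theta<1$ such that, for $|\sigma|\le\sigma_0$,
$$\hat A^N=\mathrm e^{N\Phi}\Pi+O(\theta^N),\quad\operatorname{Re}\nabla^2\Phi\ge c\,\mathrm{Id}\qquad(|\xi|\le r_0),$$
$$\hat A^N=O(\theta^N)\qquad(|\xi|\ge r_0).$$
For the last bound, (A2) and compactness show that one fixed power of $\hat{\bar A}(\mathrm i\xi)$ has norm at most $1/2$ for all $|\xi|\ge r_0$. On the line, (A3) handles large $\xi$. A bound by $3/4$ survives small changes of $\sigma$ and $A$.

In the lattice case put $G_N=A^N$. On the line write $N=nm+l$ with $0\le l<m$, and put
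$$G_N=A^N-A_s^nA^l=\sum_{j<n}A_s^jA_rA^{N-m(j+1)} .$$
This is a smooth function. After increasing $\theta<1$ and decreasing $\sigma_0$, we have $\|G_N-A^N\|=O(\theta^N)$, and $\hat G_N$ has the same expansion as $\hat A^N$ for $|\xi|\le r_0$. For $|\xi|\ge r_0$ the sum shows that $\hat G_N=O(\theta^N(1+|\xi|)^{-2})$.

In both cases Fourier inversion gives
$$G_N(y)\mathrm e^{\sigma\cdot y}=(2\pi)^{-d}\int_{|\xi|\le r_0}\mathrm e^{N\Phi(\sigma+\mathrm i\xi)-\mathrm i\xi\cdot y}\,\Pi(\sigma+\mathrm i\xi)\,d\xi+O(\theta^N).\tag{3}$$
Decrease $\sigma_0$ so that $\Pi_{ij}(\sigma)\ge1/(2q)$ and $\mathrm e^{\Phi(\sigma)}\ge\theta^{1/2}$ for $|\sigma|\le\sigma_0$. Let $a=\nabla\Phi(0)$.

By uniform convexity there is $b>0$ such that, for $|y-aN|\le2bN$, the equation $\nabla\Phi(\sigma)=y/N$ has a solution with $|\sigma|\le\sigma_0$. Use this $\sigma$ in (3), divide by $\mathrm e^{N\Phi(\sigma)}$, and substitute $\xi=\xi'/\sqrt N$. The integrand is dominated by $C\mathrm e^{-c|\xi'|^2}$, so uniformly in this range
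$$G_N(y)=\frac{\mathrm e^{-NJ(y/N)}}{\sqrt{(2\pi N)^d\det\nabla^2\Phi(\sigma)}}\big(\Pi(\sigma)+o(1)\big).$$
Here $J$ is the Legendre transform of $\Phi$, and $\nabla J=\sigma$ is bounded. For large $N$, the entries of $G_N$ are therefore positive in this range and change by a bounded factor under shifts in $\mathcal N$.

For $|y-aN|\ge bN$, take $\sigma=t(y-aN)/|y-aN|$ in (3), with $t>0$ small and fixed. This gives $|G_N(y)|\le C\mathrm e^{-N(bt-Ct^2)}$. The support has size $O(N^d)$, so the total variation of this part is exponentially small.

Let $\pi$ be the normalized restriction of row $i$ of $G_N$ to $|y-aN|\le2bN$. Since the row of $A^N$ has mass $1$, (1) follows. For (2), use the shift comparison where $|y-aN|\le bN$ and the tail bound elsewhere. Bounded values of $N$ are covered by enlarging $C_0$. ∎

Call $g:\mathbb R^d\to\mathbb R^q$ **$\alpha$-flat** if $w=\Sigma g>0$ and
$$|g(x+e)-p\,w(x)|\le\alpha\,w(x)\qquad(x\in\mathbb R^d,\ e\in\mathcal N).$$
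Put
$$D(s)=6+|\log s|,\qquad B(s)=sD(s)^{-6},\qquad B(0)=0 .$$
Since $0\le sB'/B\le2$ and $B(s)\le s$, the function $B$ is nondecreasing and Lipschitz. It also satisfies $B(\Gamma s)\le\Gamma^2B(s)$ for $\Gamma\ge1$, and $s^2\le CB(s)$ on bounded intervals.

**Lemma 7 (positivity).** *For every $\alpha>0$ there is $\epsilon>0$ with the following property, for all $n$. If $g^0$ is $\epsilon$-flat and*
$$g^{l+1}=Ag^l+S^l,\qquad|S^l(x)|\le\epsilon B\Big(\sup_{e\in\mathcal N}|g^l(x+e)|\Big)\qquad(0\le l<n),$$
*then $g^n$ is $\alpha$-flat.*

*Proof.* Use adapted coordinates $g_j=w+z_j$. Choose a norm $\|\cdot\|_Z$ for which $\hat A(0)|_Z$ has norm at most $\theta<1$. Let $\eta$ be small and set $\epsilon=\eta^6$. The constants $C,c$ below do not depend on $\eta$.

Define $\Theta$ by
$$\Theta(0)=0,\qquad\Theta'(s)=1+\eta(3-\arctan\log s).$$
Then
$$1+\eta\le\Theta'\le1+5\eta,\qquad\Theta''(s)\le-\frac{\eta}{sD(s)^2}.$$
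Let $\mathcal K$ be the set of $g$ such that, everywhere,

1. $w>0$ and $\|z\|_Z\le\sqrt\eta\,w$;
2. $g_i(x+e)\le\Theta(g_i(x))$ for all $i$ and all $e\in\mathcal N$.

As $\mathcal N$ is symmetric, members of $\mathcal K$ satisfy $|g_i(x+e)-g_i(x)|\le5\eta g_i(x)$. They are therefore $C\sqrt\eta$-flat. Also $g^0\in\mathcal K$. It suffices to show that $g^0,\dots,g^{n-1}\in\mathcal K$ implies $g^n\in\mathcal K$.

*Step 1: condition 1.* For $l<n$ we have $g^{l+1}(x)=\hat A(0)g^l(x)+O(\eta w^l(x))$. Hence
$$w^{l+1}=(1+O(\eta))w^l,\qquad\|z^{l+1}\|_Z\le(\theta\sqrt\eta+C\eta)w^l\le\sqrt\eta\,w^{l+1}.$$

*Step 2: a time window adapted to the size of the solution.* Fix $x,i,e$, and put $s=g^n_i(x)>0$ and $s'=g^n_i(x+e)$. We must show that $s'\le\Theta(s)$. Set
$$X=D(s)/\eta,\qquad N_*=\lceil(6/\gamma)\log X\rceil,\qquad N=\min(n,N_*).$$
By Step 1 and the induction hypothesis,
$$s/\Gamma\le g_j^{n-l}(y)\le\Gamma s\qquad(1\le l\le N,\ \ y\in x+(l+1)\mathcal N),$$
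where $\Gamma=2\mathrm e^{C\eta N}$. Since $X\ge6/\eta$, for small $\eta$ we have
$$N\le X^{1/10},\qquad\Gamma\le X^{1/10},\qquad\Gamma\mathrm e^{-\gamma N}\le2 .$$
In Duhamel's formula
$$g^n=A^Ng^{n-N}+\sum_{l=1}^NA^{l-1}S^{n-l},$$
the sum, evaluated at $x$ or $x+e$, is therefore at most
$$CN\epsilon B(C\Gamma s)\le CN\Gamma^2X^{-6}s\le X^{-5}s .\tag{4}$$
Write $\phi(y,j)=g_j^{n-N}(x-y)$.

*Step 3: the case $n\le N_*$.* Here $\phi$ comes from the initial datum, so $|\phi(y-e,j)-\phi(y,j)|\le C\epsilon\phi(y,j)$. By (1), the negative part of $A^N_{i\,\cdot}$ has mass at most $C_0\mathrm e^{-\gamma N}$. Thus
$$\int\phi\,d|A^N_{i\,\cdot}|\le\int\phi\,dA^N_{i\,\cdot}+2C_0\mathrm e^{-\gamma N}\Gamma s\le Cs .$$
It follows that $s'-s\le C\epsilon s+2X^{-5}s\le\eta s$, so $s'\le\Theta(s)$.

*Step 4: the case $n>N_*$.* Now $C_0\mathrm e^{-\gamma N}\Gamma\le X^{-5}$. Put
$$\bar\phi=\int\phi\,d\pi,\qquad\bar\phi_e=\int\phi(y-e,j)\,d\pi,\qquad\Delta=\int|\phi-\bar\phi|\,d\pi .$$
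By (1) and (4), $\bar\phi=s+O(X^{-5}s)$ and $\bar\phi_e=s'+O(X^{-5}s)$. We bound $\bar\phi_e$ in two ways.

First, $\phi(y-e,j)\le\Theta(\phi(y,j))$, and $\Theta''\le-\eta/(s\Gamma^3D(s)^2)$ on $[s/\Gamma,\Gamma s]$. Taylor's formula at $\bar\phi$ and the Cauchy–Schwarz inequality give
$$\bar\phi_e\le\Theta(\bar\phi)-\frac{\eta\,\Delta^2}{2s\Gamma^3D(s)^2}.\tag{5}$$
Second, (2) applied to $|\phi-\bar\phi|$ gives
$$\bar\phi_e\le\bar\phi+C_0\Delta+X^{-5}s\le\Theta(\bar\phi)-\eta\bar\phi+C_0\Delta+X^{-5}s.\tag{6}$$
Use (6) if $\Delta\le\eta\bar\phi/(2C_0)$, and (5) otherwise. In either case
$$\bar\phi_e\le\Theta(\bar\phi)-c\,\eta^3\Gamma^{-3}D(s)^{-2}s+X^{-5}s\le\Theta(\bar\phi)-X^{-4}s+X^{-5}s .$$
Therefore $s'\le\Theta(s)-X^{-4}s+CX^{-5}s\le\Theta(s)$. ∎

## 3. Proof of Theorem 1

### 3.1 Normalization

An affine change of $f$ reduces the problem to $\bar u=0$, $M(0)=0$ and $\delta=1$. Then $I=[-K,K]$, and on $I$ we have $|M''|\le\epsilon_0$ and $|M'-\bar p|\le(K+1)\epsilon_0$. We choose $K$ first and then $\epsilon_0\le K^{-2}$.

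Extend $M$ affinely outside $I$ as a $C^1$ function, so that solutions are global. Part (a) will show that the extension is never used.

A Galilean change of variables makes $c_1=0$. It preserves stability and changes $\|\cdot\|_*$ by a factor depending only on $T$. Take $\mathcal N=\{\pm c_i\}$ for (LB), and the convex hull of this set for (KIN).

Unless stated otherwise we use the microscopic variables $(t/h,x/h)$. We write $\mathcal Df$ for the left side of (LB) or (KIN) in these variables.

The time-one solution operator of $\mathcal Dg=L_pg$ is a kernel $A_p$ with invariant vector $p$. Its transform is $\operatorname{diag}(\mathrm e^{\zeta\cdot c_j})(\mathrm{Id}+L_p)$ for (LB), and $\exp(\zeta\operatorname{diag}(c_j)+L_p)$ for (KIN). It depends continuously on $p$ in total variation.

Stability of $\bar p$ gives (A1) and (A2). For (A3), expand the solution operator in a Duhamel series in the off-diagonal part of $L_{\bar p}$. The velocities are distinct, so every term except the first is absolutely continuous. The first term of $A_{\bar p}^m$ has norm $\max_j\exp(m(L_{\bar p})_{jj})$, which tends to zero. Approximating the remaining density in $L^1$ by a smooth one gives (A3).

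**Lemma 8.** *There is $\epsilon_*>0$ with the following property. Let $|p-\bar p|\le\epsilon_*$, let $g(0)$ be $\epsilon_*$-flat, and let $g$ be a bounded solution of*
$$\mathcal Dg=L_pg+S,\qquad|S|\le\epsilon_*B(|\Sigma g|)\qquad(0\le t<n).$$
*Then $w=\Sigma g>0$ and $|g(t,x+e)|\le Cw(t,x)$ for $t\le n$ and $e\in\mathcal N$.*

*Proof.* For (LB) this is Lemma 7.

For (KIN), Gronwall's inequality bounds $|g|$ by $C\sup_e|g(l,x+e)|$ in the backward cone of $(l+1,x)$, down to time $l$. By Duhamel's formula, Lemma 7 applies at integer times. Constant multiples of $p$ solve the homogeneous equation, so for $l\le t\le l+1$,
$$g(t,x+e)=p\,w(l,x)+O(\alpha+\epsilon_*)\,w(l,x).$$
Take $\alpha$ small. ∎

For $k\in I$ put $p=M'(k)$ and $R_k(s)=M(s)-M(k)-p(s-k)\in Z$. Then
$$\mathcal D(f-M(k))=L_p(f-M(k))+\Omega R_k(u),\qquad|R_k(s)|\le\epsilon_0|s-k|^2.\tag{7}$$

### 3.2 The uniform bound

Take $k=\mp K$ and $g=\pm(f-M(k))$, so that $w=K\pm u$. Initially $g=Kp+O(1)$, which is $\epsilon_*$-flat for large $K$. Fix such a $K$.

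Suppose that $|u|<K$ and $|g|\le Cw$ up to the integer time $n$, with the constant of Lemma 8. Then $|u|\le C'K$ at all times before $n+1$; for (KIN) this follows from Gronwall's inequality. On that time interval, the source in (7) is at most $C\epsilon_0w^2\le\epsilon_*B(|w|)$ if $\epsilon_0$ is small.

Lemma 8, applied with both signs, gives $K\pm u>0$ and $|g|\le Cw$ up to time $n+1$. Induction proves (a).

From now on we assume $h\le h_0(T)$ is small. For larger $h$, (b) follows from (a).

### 3.3 Splitting into two positive solutions

Fix $k\in I$. All constants below are uniform in $k$. For a large constant $P$, define
$$o(x)=\sup_{e\in\mathcal N}|f^0(x+e)-M(u^0(x))|,\qquad E(x)=\sqrt h+\sup_{y\in\Lambda}\mathrm e^{-|y|/P}o(x+y).$$
Then $o\le E\le C$ and $E(x+e)=(1+O(1/P))E(x)$. Set
$$\begin{aligned}g_+^0&=M(\max(u^0,k))-M(k)+f^0-M(u^0)+PE\,p,\\ g_-^0&=M(k)-M(\min(u^0,k))+PE\,p.\end{aligned}\tag{8}$$
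We have $g_+^0-g_-^0=f^0-M(k)$ and $w_\pm^0:=\Sigma g_\pm^0=(u^0-k)^\pm+PE$. By the bound on $R_k$ and the inequality $o\le w^0_\pm/P$,
$$g_\pm^0(x+e)=p\,w_\pm^0(x)+O(K\epsilon_0+1/P)\,w_\pm^0(x).$$
Both data are therefore $\epsilon_*$-flat for large $P$ and small $\epsilon_0$.

With $w_\pm=\Sigma g_\pm$, evolve them by
$$\mathcal Dg_\pm=L_pg_\pm\pm\vartheta_\pm\Omega R_k(u)-\mu\,p,\tag{9}$$
where
$$r=\min(|w_+|,|w_-|),\qquad\mu=\frac{\epsilon_*}{2|p|}B(r),\qquad\vartheta_\pm=\min\Big\{1,\Big(\frac12\pm\frac{|w_+|-|w_-|}{|u-k|}\Big)^+\Big\}.$$
Where $u=k$ we have $R_k(u)=0$, and we put $\vartheta_\pm=1/2$.

To construct this pair, define $g_+=g_-+f-M(k)$ and solve the equation for $g_-$, whose right side is globally Lipschitz in $g_-$. Since $\vartheta_++\vartheta_-=1$, (7) shows that $g_+$ solves its equation too.

If $\vartheta_\pm>0$ and $u\ne k$, then $|w_\mp|\le|w_\pm|+|u-k|/2$. Since $u-k=w_+-w_-$, this gives $|u-k|\le4|w_\pm|$. Using also $|u-k|\le2K$, we get
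$$|\vartheta_\pm\Omega R_k(u)|\le C\epsilon_0B(|w_\pm|).$$
Thus Lemma 8 applies separately to $g_+$ and $g_-$. We obtain $w_\pm>0$ at all times, and hence $\vartheta_+-\vartheta_-=\operatorname{sgn}(u-k)$.

Put $g=g_++g_-$ and $w=\Sigma g$. Then
$$w=|u-k|+2r,\qquad|g|+|f-M(k)|\le Cw,\tag{10}$$
$$\mathcal Dg=\Omega(U-g)-2\mu p,\qquad U=\operatorname{sgn}(u-k)\big(M(u)-M(k)\big)+2rp.\tag{11}$$

We also need a crude upper bound on $w$. Sum (11) over the components and test with $\mathrm e^{-h|x-x_0|}$, summing over $x_0+\Lambda$ for (LB) and integrating for (KIN). The collision term drops out and $\mu\ge0$. By (10), the weighted mass grows by at most a factor $1+Ch$ per unit time. Initially it is $O(h^{-d})$. Hence
$$w\le C_Th^{-d}\qquad(t\le T/h).$$
On the line, the local comparison in Lemma 8 converts the mass bound into this pointwise bound.

For $h\le r\le C_Th^{-d}$ we have $D(r)\le C_T|\log h|$. Consequently
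$$r\le h+C_T|\log h|^6\mu .\tag{12}$$

### 3.4 The entropy inequality

Let $Q(u,k)=\operatorname{sgn}(u-k)(\varphi(u)-\varphi(k))$. In macroscopic variables, call $\psi(t,x)>0$ *$\rho$-admissible* if it decays exponentially in $x$ and
$$|\partial^\beta\psi|\le C_d\,\rho^{-|\beta|}\psi\qquad(|\beta|\le2).$$
Here $\sqrt h\le\rho\le1$, and $C_d$ is a fixed constant large enough for the test function of Lemma 9 below. In microscopic variables, the first derivatives of $\psi$ are $O(\sqrt h\,\psi)$ and the second derivatives are $O(h\psi)$.

Since $\Omega$ is invertible on $Z$, there are $b_i\in\mathbb R^d$ with
$$\sum_ib_i(\Omega z)_i=\sum_ic_iz_i\qquad(z\in Z).$$
For (LB), put $\psi_i=\psi+(b_i-c_i)\cdot\nabla\psi$ and $\mathcal I(n)=\sum_i\int g_i\psi_i\,dx$. Taylor's formula gives
$$\psi_i(n+1,x+c_i)=\psi+\psi_t+b_i\cdot\nabla\psi+O(h\psi),$$
with the right side evaluated at $(n,x)$.

Insert (11). By the choice of $b_i$, the collision term contributes $\sum_ic_i(U-g)_i\cdot\nabla\psi$. The transport contributes $w\psi_t+\sum_ic_ig_i\cdot\nabla\psi$. Therefore
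$$\mathcal I(n+1)-\mathcal I(n)=\int\Big[w\psi_t+\sum_ic_iU_i\cdot\nabla\psi-2\mu\psi\,(1+O(\sqrt h))+O(hw\psi)\Big]dx .$$
For (KIN), take $\psi_i=\psi+b_i\partial_x\psi$. The same identity then holds with $\mathcal I'(t)$ on the left.

Now $w=|u-k|+2r$ and $\sum c_iU_i=Q(u,k)+O(r)$. The integrand is thus at most
$$|u-k|\psi_t+Q(u,k)\cdot\nabla\psi+Ch|u-k|\psi+(C\sqrt h\,r-\mu)\psi .$$
By (12), $C\sqrt h\,r-\mu\le Ch^{3/2}$ for small $h$. This is where the annihilation is used.

Finally $\mathcal I=(1+O(\sqrt h))\int w\psi$. Sum or integrate in time, use (10), and return to macroscopic variables. For (LB), extend $f$ as a constant on each time step; the quadrature error is $O(h|u-k|\psi)$ per step. For every time $\tau\le T$ of the scheme or system, we obtain
$$\begin{aligned}c\int|f(\tau)-M(k)|\,\psi(\tau)\,dx\le{}&C\int\big(|u^0-k|+E\big)\psi(0)\,dx\\&+\int_0^\tau\!\!\int\Big[|u-k|\psi_t+Q(u,k)\cdot\nabla\psi+C\big(|u-k|+E_1\big)\psi\Big]dx\,dt,\end{aligned}\tag{13}$$
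with $E_1=\sqrt h$. The auxiliary functions $g_\pm$ have disappeared, and $E$ does not depend on $k$.

### 3.5 Doubling of variables

The next lemma is Kuznetsov's argument [18] with an exponential kernel. As in [21], it uses regularity of the exact solution only.

**Lemma 9.** *Suppose (13) holds for all $k\in I$ and all $\rho$-admissible $\psi$, with a function $E_1(t,x)\ge0$. Then $\mathcal E(t)=\|f(t)-M(v(t))\|_*$ satisfies*
$$\sup_{t\le T}\mathcal E(t)\le C_T\mathcal R,\qquad\mathcal R=\mathcal E(0)+\|E\|_*+\int_0^T\|E_1\|_*\,dt+\rho\,\mathrm{TV}(v_0).$$

*Proof.* Let
$$\psi(t,x;s,y)=\chi(x)\,\rho^{-d-1}\exp\Big(-\Big\langle\frac{t-s}\rho\Big\rangle-\Big\langle\frac{x-y}\rho\Big\rangle\Big).$$
Use (13) with $k=v(s,y)$, and integrate over $s>0$ and $y\in\mathbb R^d$. Add Kruzhkov's inequality
$$0\le\int|v_0-k|\,\psi|_{s=0}\,dy+\int_0^\infty\!\!\int\big(|v-k|\psi_s+Q(v,k)\cdot\nabla_y\psi\big)\,dy\,ds,$$
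taken with $k=u(t,x)$ and integrated over $0<t<\tau$ and $x\in\mathbb R^d$.

We have $\psi_t+\psi_s=0$ and $|\nabla_x\psi+\nabla_y\psi|\le\psi$. Also $Q$ is symmetric and $|Q(u,v)|\le C|u-v|$. So no derivative of $\psi$ remains.

In each remaining term, replace $v(s,y)$ by $v(t,x)$. This costs at most $C_T\rho\,\mathrm{TV}(v_0)$, because
$$\|v(s,\cdot+z)-v(t,\cdot)\|_{L^1}\le C(|z|+|t-s|)\,\mathrm{TV}(v_0).$$
Since $\int_0^\infty\!\int\psi\,dy\,ds$ is comparable to $\chi(x)$ for all $t\ge0$, we get
$$\mathcal E(\tau)\le C_T\mathcal R+C\int_0^\tau\big(1+\rho^{-1}\mathrm e^{-t/\rho}\big)\mathcal E(t)\,dt .$$
The exponential term comes from $s=0$. Between grid times, $\mathcal E$ changes by at most $Ch\,\mathrm{TV}(v_0)$, so this inequality holds for all $\tau\le T$. The kernel has integral at most $T+1$, and Gronwall's lemma concludes. ∎

It remains to bound $E$. For (LB),
$$\|o\|_*\le C\big(\mathcal E(0)+h\,\mathrm{TV}(v_0)\big).$$
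Bound the supremum defining $E$ by a sum. A translation by $hy$ costs a factor at most $\mathrm e^{h|y|}$, so
$$\|E\|_*\le C\big(\sqrt h+\mathcal E(0)+h\,\mathrm{TV}(v_0)\big).$$
For (KIN), in microscopic variables,
$$E(x)\le\sqrt h+|f^0-M(u^0)|(x)+C\int\mathrm e^{-|x-x'|/P}\,|df^0|(x').$$
This gives the same bound with $\mathrm{TV}(f^0)$ in place of $\mathrm{TV}(v_0)$. Lemma 9 with $\rho=\sqrt h$ now proves (b).

For (c), approximate $v_0$ in $\|\cdot\|_*$ by BV functions $\tilde v_0$ with values in $I$. Apply (b) to $\tilde v_0$, and use Kruzhkov's estimate $\|v(t)-\tilde v(t)\|_*\le\mathrm e^{Ct}\|v_0-\tilde v_0\|_*$. This proves Theorem 1. ∎

## 4. Proof of Theorem 4

Normalize as in §3.1, so that $F''=O(\delta)$ on the relevant range. Take $q=1$ and $\Lambda=\mathbb Z^d$, and let $\mathcal N$ be a symmetric cube containing $Y$ and all $Y-\mathbf e_l$. Write div for the difference operator in (FD).

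For $k\in I$, expand
$$F^n-\varphi(k)=J_k(u^n-k)+R^n,\qquad|R^n(x)|\le C\delta\max_{y\in Y}|u^n(x+y)-k|^2,$$
where $J_k$ is the linearized numerical flux. The kernel $A_k=\mathrm{Id}-\operatorname{div}J_k$ is close to the diffusive kernel $A_0$. The argument of §3.2, with Lemma 7 in place of Lemma 8, gives the uniform bound.

Start from (8) with $M(s)=s$, and set
$$w_\pm^{n+1}=A_kw_\pm^n\mp\operatorname{div}(\vartheta_\pm R^n)-\mu .$$
Here $\mu$ is a small constant times $B(r)$. We take $\vartheta_+(x)=1$ if $\max_{x+Y}|w_+|\ge\max_{x+Y}|w_-|$ and $\vartheta_+(x)=0$ otherwise, and put $\vartheta_-=1-\vartheta_+$.

Then $w_+-w_-=u-k$. Where $\vartheta_\pm=1$, we have $\max_{x+Y}|u-k|\le2\max_{x+Y}|w_\pm|$. So Lemma 7 applies, and both $w_\pm$ remain $\tfrac12$-flat.

Their sum $w=|u-k|+2r$ satisfies
$$w^{n+1}=w^n-\operatorname{div}\Psi-2\mu,\qquad\Psi=J_kw+(\vartheta_+-\vartheta_-)R^n,\qquad|\Psi|\le Cw.\tag{14}$$
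Hence (12) holds as before. Put $o^n(x)=\max_{y\in Y}|u^n(x+y)-u^n(x)|$. Where $\vartheta_\pm=1$, flatness gives $w_\mp\le2r$, and so
$$\Psi=\pm(F^n-\varphi(k))+2J_kw_\mp=Q(u,k)+O(r+o^n).$$
Testing (14) with $\psi$ as in §3.4 gives (13), with $E_1=\sqrt h+o^n/\rho$ on the $n$-th time step.

Testing (14) with $\chi$ gives $\int_0^T\|\mu\|_*\,dt\le C_Th$ in macroscopic variables. By (12), the function $r=r_k$ then satisfies
$$\int_0^T\|r_k\|_*\,dt\le C_Th|\log h|^6 .$$
Flatness also gives $o^n\le C(|u-k|+r_k)$ for every $k$. Hence
$$o^n\le C\sqrt h+C\sum_{k\in I\cap\sqrt h\,\mathbb Z}r_k,$$
and so $\int_0^T\|E_1\|_*\,dt\le C_T\rho^{-1}\sqrt h\,|\log h|^6$.

Lemma 9 with $\rho=h^{1/4}$ bounds the error by $C_T\|u^0-v_0\|_*+O(h^{1/4}|\log h|^6)$ when $v_0$ has bounded variation. General data follow by approximation, as in part (c). ∎

## 5. Proofs of the corollaries

**Corollary 2.** Rescale time by $\lambda$, so that the velocities are $\hat c_i$ and the flux is $\varphi/\lambda$. We check that $\bar p$ is stable, using the weighted norm $\|g\|^2=\sum|g_i|^2/\bar p_i$ familiar from [15].

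The decomposition $g=\bar pw+z$ is orthogonal for this norm. Collision maps $g$ to $\bar pw+(\mathrm{Id}-\Omega)z$, and streaming is unitary. If $g$ is a unit eigenvector of the amplification matrix with eigenvalue $\nu$, then
$$|\nu|^2\le1-c\|z\|^2 .$$
The $j$-th component of the eigenvalue equation gives $|\mathrm e^{\mathrm i\xi\cdot\hat c_j}-\nu|\,|w|\le C\|z\|$. Since $|w|^2+\|z\|^2=1$,
$$c\operatorname{dist}(\xi,\Lambda^*)\le\max_{j,l}\big|\mathrm e^{\mathrm i\xi\cdot(\hat c_j-\hat c_l)}-1\big|\le C\|z\| .$$
So $\bar p$ is stable. The same argument shows that, for BGK with $0<\omega<2$, every $p$ with positive entries is stable.

The constants $K$ and $\epsilon_0$ do not depend on $\lambda$. Take $\bar u=0$ and $\delta=1+\|v_0\|_\infty$. The first quantity in (H) is $O(1/\lambda)$, and $|f^0-M(0)|\le\|v_0\|_\infty+O(1/\lambda)$. So (H) holds for large $\lambda$. Cell averages converge in $L^1_{\rm loc}$, with error $O(\Delta x)$ for BV data, and Theorem 1 applies. ∎

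**Corollary 3.** Rescale time so that $\lambda=1$. Put $h=\varepsilon_a$, $\kappa=\varepsilon_s/\varepsilon_a$, $\ell=2\mathscr L$ and $j=f_+-f_-$. In microscopic variables the system is
$$u_t+j_x=0,\qquad j_t+(u-f_\circ)_x=\varphi(u)-j,\qquad\kappa\,\partial_tf_\circ=(1-\ell)u-f_\circ .\tag{15}$$
We show that a state with $\varphi'=a$ is stable whenever $a^2<\ell$.

The eigenvalues of $\Omega$ are $1$ and $1/\kappa$. The diagonal entries of $L_p$ are $-\ell/\kappa$ and $\frac12\big((\ell-1)/\kappa-1\pm a\big)$, all negative. Modes $\mathrm e^{st+\mathrm i\xi x}$ satisfy, after clearing the denominator,
$$s(1+s)+\mathrm ia\xi+\xi^2\Big(1-\frac{1-\ell}{1+\kappa s}\Big)=0 .$$
For small $\xi$, two roots are near $-1$ and $-1/\kappa$. The third is $-\mathrm ia\xi-(\ell-a^2)\xi^2+O(\xi^3)$.

Suppose that $s=-\mathrm i\xi V$ is a root, with $V$ real and $\xi\ne0$. The real and imaginary parts give
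$$V^2=1-\frac{1-\ell}{1+\kappa^2\xi^2V^2}\ge\ell,\qquad a=V\Big(1+\frac{(1-\ell)\kappa\xi^2}{1+\kappa^2\xi^2V^2}\Big).$$
This contradicts $a^2<\ell$. By continuity, all roots have negative real part for $\xi\ne0$.

Case (ii) now follows from Theorem 1 with $\bar p=M'(\bar u)$. Case (i) follows with the vector $\bar p$ for $a=0$, exactly as in Corollary 2. ∎

## 6. Proof of Proposition 5

Take $\lambda=1$ and $v_0=\operatorname{sgn}x$. An upward jump from $-1$ to $1$ is an entropy solution only if the graph of $\varphi$ lies above its chord on $[-1,1]$.

**(i)** Let $V<\sqrt\ell$ be close to $\sqrt\ell$, and put $b=(\ell-V^2)/(1-V^2)\in(0,\frac12)$. Define
$$y=\tanh\frac{b(x-Vt)}{V\kappa},\qquad u=y-b(1-y^2),\qquad j=Vu,\qquad f_\circ=(1-\ell)y .$$
The map $y\mapsto u$ is a diffeomorphism of $[-1,1]$. The first and third equations of (15) hold by direct substitution. The second holds if we define
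$$\varphi(u)=Vu+\frac{b^2(1-V^2)}{V\kappa}(1-y^2)(1+2y).$$
As $V\uparrow\sqrt\ell$, we have $\varphi'=V+O(b^2)$, whereas $\sqrt\ell-V$ is comparable to $b$. Thus $0<\varphi'<\sqrt\ell$ on $[-1,1]$. Extend $\varphi$ smoothly with $\sup|\varphi'|<\sqrt\ell$. Every state is then stable by §5.

In macroscopic variables this travelling wave converges to $\operatorname{sgn}(x-Vt)$. The limit is not an entropy solution, because $\varphi(u)<Vu$ for $-1<y<-\frac12$.

**(ii)** Here $c_\pm=\pm1$ and $M_\pm=(u\pm\varphi(u))/2$. Let $\beta=(2-\omega)/\omega<\nu$. Choose a smooth $\varphi$ with
$$|\varphi'|\le\nu,\qquad\varphi(\pm1)=0,\qquad\varphi(0)=\beta,$$
which is negative somewhere in $(0,1)$. This is possible because $\nu>\beta$. Since $M'_\pm>0$, every state is stable.

Put $(f_+,f_-)=(-\frac12,-\frac12)$ in the cells left of the origin, $(\frac12,\frac12)$ in the cells to its right, and $(-\frac12,\frac12)$ in the central cell. Collision leaves the outer cells unchanged. In the central cell it changes $f_+-f_-$ from $-1$ to $\omega-1+\omega\beta=1$, giving $(\frac12,-\frac12)$. Streaming then restores the original configuration.

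The solution is therefore stationary and converges to $\operatorname{sgn}x$, which violates the chord condition. ∎
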